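\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\lm}{{\lambda/\mu}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ceq}{\operatorname{ceq}}

\begin{document}

\title[The crystal of reverse plane partitions]{The Crystal of Reverse Plane Partitions via Increasing Subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Galashin's theorem that the reverse plane partitions of a skew shape form a crystal, and of the resulting Littlewood--Richardson rule for dual stable Grothendieck polynomials. The outer shape of a reverse plane partition is given by lengths of longest weakly increasing subsequences in its reading word, and crystal operators do not change these lengths.
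\end{abstract}

\maketitle

\section{Introduction}

The dual stable Grothendieck polynomial $g_\lm(x)$ of Lam and Pylyavskyy \cite{LP} arises in the $K$-homology of Grassmannians. It is a generating function for the set $\R(\lm)$ of reverse plane partitions of shape $\lm$ with entries in $[m]=\{1,\dots,m\}$. Galashin \cite{G} expanded it in Schur polynomials by making $\R(\lm)$ into a crystal. We reprove his theorem by describing the reading words of reverse plane partitions through conditions that the crystal operators on words leave invariant.

\subsection{Main results}
Let $\lambda$ have at most $n$ rows, numbered from the top. Call an entry of $T\in\R(\lm)$ \emph{visible} unless the box directly below it holds the same number. The visible entries of row $k$ form a weakly increasing word $r_k=r_k(T)$, and the \emph{reading word} of $T$ is $r(T)=r_nr_{n-1}\cdots r_1$. Let $\ceq(T)$ be the vector whose $k$-th coordinate is the number of invisible entries in row $k$, and put
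\[
\R_\alpha=\{T\in\R(\lm):\ceq(T)=\alpha\}.
\]
We write $E_i,F_i$ for the usual crystal operators on words, and $e_i,f_i$ for the operators on $\R(\lm)$ defined in \cite{G}. Both definitions are recalled below.

\begin{theorem}[Galashin]\label{thm:crystal}
The operators $e_i,f_i$, $1\le i<m$, make $\R(\lm)$ a crystal. More precisely, they preserve $\ceq$, the weight-preserving map $r$ is injective on each $\R_\alpha$, and, with $r(0)=0$,
\[
r(e_iT)=E_i\,r(T),\qquad r(f_iT)=F_i\,r(T).
\]
Thus $r$ maps every connected component of $\R(\lm)$ isomorphically onto a connected component of the crystal of words.
\end{theorem}

\begin{corollary}[Galashin]\label{cor:LR}
Let $w(T)$ denote the weight of $T$. Then
\[
\sum_{T\in\R(\lm)}t^{\ceq(T)}x^{w(T)}
=\sum_{\substack{T\in\R(\lm)\\ r(T)\text{ is a lattice word}}}t^{\ceq(T)}s_{w(T)}(x).
\]
\end{corollary}

The left side is the refined polynomial $\tilde g_\lm(x;t)$ of \cite{GGL}, which equals $g_\lm(x)$ when all $t_k=1$.

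The proof rests on one formula. If $L(u)$ denotes the length of a longest weakly increasing subsequence of a word $u$, then
\begin{equation}\label{eq:shape}
\lambda_k=\max_{k\le l\le n}\bigl(\mu_l+L(r_lr_{l-1}\cdots r_k)\bigr)\qquad(1\le k\le n).
\end{equation}
These equations are the only constraints on the weakly increasing words $r_k$, and $E_i$ and $F_i$ preserve every term in them.

\subsection{Previous research}
For straight shapes, Schur expansions of $g_\lambda$ were given in \cite{LP} and \cite{BM}. The proof for skew shapes in \cite{G} starts from the descent-resolution algorithm of Galashin, Grinberg and Liu \cite{GGL}. It reconstructs a filling from its word box by box, and it compares two parenthesis matchings by a separate argument for each of three kinds of column. Guo, Kang and Liu \cite{GKL} extend the descent-resolution approach to set-valued fillings. Li, Morse and Shields \cite{LMS} and Kaliszewski and Morse \cite{KM} treat the crystal and the Schur expansion in terms of tabloids. A tabloid carries essentially the same data as $(r_1,\dots,r_n)$, and in those papers the outer shape is recovered from it by an inflation procedure.

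Our two main ingredients are known, although we prove both. Lemma~\ref{lem:shape} is the skew form of Yeliussizov's correspondence between plane partitions and last passage percolation \cite{Y1,Y2}. Motegi and Scrimshaw \cite{MS} combined that correspondence with RSK to reprove the Schur expansion for straight shapes, and they related skew shapes to transition probabilities. Lemma~\ref{lem:L} also follows from Schensted's theorem \cite{Sch} and the compatibility of RSK with crystal operators; it is a version of the isometry property discussed in \cite{DNV}. The contribution here is to derive Galashin's theorem from these two facts. In matching the resulting operators with his, we use his observation that $f_i$ meets only one kind of descent, and we replace his comparison of matchings by the single inequality \eqref{eq:SD}. No result of \cite{G} or \cite{GGL} is assumed.

\subsection{The structure of the paper}
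The remainder of the introduction recalls definitions and a classical lemma on words. In Section~\ref{sec:closed} we prove \eqref{eq:shape} and its invariance, which already gives a crystal on $\R(\lm)$ and Corollary~\ref{cor:LR}. In Section~\ref{sec:same} we check that the operators of this crystal are exactly $e_i$ and $f_i$.

\subsection{Preliminaries}
\subsubsection{Reverse plane partitions}
A \emph{reverse plane partition} $T\in\R(\lm)$ is a filling of $\lm$ by numbers from $[m]$ that weakly increases along rows and down columns. Equivalently, it is a chain of partitions
\[
\mu=\lambda^0\subseteq\lambda^1\subseteq\dots\subseteq\lambda^m=\lambda,
\]
where $\lambda^v/\lambda^{v-1}$ is the set of boxes holding $v$. The $v$-th coordinate of the \emph{weight} $w(T)$ is the number of columns containing $v$. Each such column has exactly one visible $v$, so this is also the number of letters $v$ in $r(T)$.

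\subsubsection{The crystal of words}
For $u\in[m]^N$, let $w_v(u)$ be the number of letters $v$ in $u$. Given $1\le i<m$, regard each $i+1$ as an opening parenthesis and each $i$ as a closing one, and match parentheses as usual. The unmatched ones spell $i^p(i+1)^q$ for some $p,q\ge0$. The operator $F_i$ turns the last unmatched $i$ into $i+1$, and $E_i$ turns the first unmatched $i+1$ into $i$. The result is $0$ if the required letter does not exist. Neither operator alters the matched pairs, so $F_iu=u'$ if and only if $E_iu'=u$.

These operators make $[m]^N$ a crystal, namely that of the $N$-th tensor power of the vector representation of $U_q(\mathfrak{gl}_m)$ \cite{KN}. Every union of its connected components is then a crystal too. A \emph{lattice word} is a word in which every suffix has weakly decreasing weight.

The next lemma is classical and is needed only for Corollary~\ref{cor:LR}. We include the standard cancellation proof (compare \cite{RS,St}).

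\begin{lemma}\label{lem:words}
If $X\subseteq[m]^N$ is a union of connected components, then $\sum_{u\in X}x^{w(u)}$ is the sum of $s_{w(u)}(x)$ over the lattice words $u\in X$.
\end{lemma}

\begin{proof}
The polynomial $G=\sum_{u\in X}x^{w(u)}$ is symmetric, as one sees by replacing the unmatched letters $i^p(i+1)^q$ with $i^q(i+1)^p$. Put $\Delta_\gamma=\det(x_j^{\gamma_k})$ and $\delta=(m-1,\dots,0)$. Then $\Delta_\delta G=\sum_{u\in X}\Delta_{\delta+w(u)}$. If $u$ is not a lattice word, take its shortest suffix whose weight is not weakly decreasing. It begins with some letter $i+1$, which is the last of the unmatched letters $i^p(i+1)^{q+1}$ of $u$. Replace these with $i^q(i+1)^{p+1}$. This keeps the suffix, so it is an involution, and it exchanges coordinates $i$ and $i+1$ of $\delta+w(u)$. Hence only lattice words contribute to the sum. Finally, $\Delta_{\delta+\nu}/\Delta_\delta=s_\nu$.
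\end{proof}

\subsection{The operators on reverse plane partitions}\label{sec:def}
We restate the definition from \cite{G} in coordinates. Fix $i$ and $T$, and let $a_j\le b_j\le c_j$ be the lengths of the $j$-th columns of $\lambda^{i-1},\lambda^i,\lambda^{i+1}$. Thus column $j$ holds $i$ in the rows $(a_j,b_j]$ and $i+1$ in the rows $(b_j,c_j]$. It is called
\[
\begin{array}{ll}
\text{\emph{$i$-pure}}&\text{if } a_j<b_j=c_j,\\
\text{\emph{$(i+1)$-pure}}&\text{if } a_j=b_j<c_j,\\
\text{\emph{mixed}}&\text{if } a_j<b_j<c_j.
\end{array}
\]
The operators keep the weakly decreasing sequences $a$ and $c$ and modify $b$. Along the way $b$ may have a \emph{descent} at $j$, meaning an $i+1$ in column $j$ with an $i$ directly to its right. This happens exactly when $b_j<b_{j+1}$. A descent is \emph{resolved} by changing $(b_j,b_{j+1})$ as follows:
\[
\begin{array}{lll}
\text{(2M)}&(i+1)\text{-pure, mixed:}&(a_j,z)\mapsto(z,a_{j+1}),\\
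\text{(M1)}&\text{mixed, }i\text{-pure:}&(z,c_{j+1})\mapsto(c_j,z),\\
\text{(21)}&(i+1)\text{-pure, }i\text{-pure:}&(a_j,c_{j+1})\mapsto(c_j,a_{j+1}).
\end{array}
\]

Going through the columns of $T$ from left to right, write a closing parenthesis for each $i$-pure column and an opening one for each $(i+1)$-pure column. Call the resulting sequence $P(T)$. To compute $f_iT$, take the column $A$ of the last unmatched closing parenthesis, set $b_A:=a_A$, and resolve descents until none is left. To compute $e_iT$, take the column $B$ of the first unmatched opening parenthesis, set $b_B:=c_B$, and do the same. The result is $0$ if the required parenthesis does not exist. Our proof will show that both procedures terminate and involve no choices.

\section{Increasing subsequences of reading words}

\subsection{The set of reading words}\label{sec:closed}
We first let the outer shape vary.

\begin{lemma}\label{lem:shape}
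Fix $\mu$. The map $T\mapsto(r_1,\dots,r_n)$ is a bijection from the union of the sets $\R(\lm)$, over all $\lambda\supseteq\mu$ with at most $n$ rows, to the set of all $n$-tuples of weakly increasing words in the alphabet $[m]$. The outer shape of $T$ is given by \eqref{eq:shape}.
\end{lemma}

\begin{proof}
Let $M_{k,v}$ be the number of letters $v$ in $r_k$. The entries $v$ in row $k$ occupy the columns $j$ with $\lambda^{v-1}_k<j\le\lambda^v_k$, and such an entry is visible exactly when $j>\lambda^v_{k+1}$. Hence
\begin{equation}\label{eq:rec}
\lambda^v_k=\max(\lambda^{v-1}_k,\lambda^v_{k+1})+M_{k,v},
\qquad \lambda^0_k=\mu_k,\qquad\lambda^v_{n+1}=0.
\end{equation}
For any nonnegative integers $M_{k,v}$ this recursion has a unique solution. The solution satisfies $\lambda^v_k\ge\lambda^{v-1}_k$ and $\lambda^v_k\ge\lambda^v_{k+1}$, so it is a chain of partitions. This proves bijectivity.

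Let $L_v$ be defined like $L$, but using only letters $\le v$. For any word $y$,
\[
L_v(yr_k)=\max\bigl(L_{v-1}(yr_k),L_v(y)\bigr)+M_{k,v}.
\]
Indeed, take a weakly increasing subsequence with letters $\le v$ and discard the $v$'s that come from $r_k$. What remains either has no $v$ or lies within $y$. Conversely, all the $v$'s of $r_k$ can be appended to a subsequence of either kind.

Now take $y=r_l\cdots r_{k+1}$, add $\mu_l$, and maximize over $k\le l\le n$. For $l=k$ the word $y$ is empty, and the term $L_v(y)=0$ can be dropped. We find that the numbers $\max_{k\le l\le n}(\mu_l+L_v(r_l\cdots r_k))$ solve \eqref{eq:rec}, so they equal $\lambda^v_k$. The case $v=m$ is \eqref{eq:shape}.
\end{proof}

\begin{lemma}\label{lem:L}
If $u'=F_iu\ne0$, then $L(u|_I)=L(u'|_I)$ for every interval $I$ of positions.
\end{lemma}

\begin{proof}
Let $h$ be the position where $u$ has $i$ and $u'$ has $i+1$. Every $i$ to the right of $h$ and every $i+1$ to the left of $h$ is matched. Its partner lies between it and $h$, because a matched pair cannot enclose an unmatched parenthesis.

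Subsequences that avoid $h$ are common to both words. In a weakly increasing subsequence of $u|_I$ through $h$, replace each $i$ to the right of $h$ by its partner. The partners are letters $i+1$ lying after $h$ and before all letters $>i$ of the subsequence. So we obtain a weakly increasing subsequence of $u'|_I$ of the same length. Symmetrically, a weakly increasing subsequence of $u'|_I$ through $h$ becomes one of $u|_I$ when each $i+1$ to the left of $h$ is replaced by its partner.
\end{proof}

\begin{proposition}\label{prop:closed}
The map $r$ is injective on $\R_\alpha$, and $r(\R_\alpha)$ is a union of connected components of the crystal of words.
\end{proposition}

\begin{proof}
Assume that $\R_\alpha$ is nonempty. On this set $r_k$ has the fixed length $N_k=\lambda_k-\mu_k-\alpha_k$. Cut an arbitrary word $u$ of length $\sum_kN_k$ into blocks $r_n,\dots,r_1$ of these lengths. By Lemma~\ref{lem:shape}, $u$ has at most one preimage in $\R_\alpha$, and it has one exactly when $L(r_k)=N_k$ for all $k$ and \eqref{eq:shape} holds. By Lemma~\ref{lem:L}, the truth of these conditions is constant on each connected component.
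\end{proof}

Applying Lemma~\ref{lem:words} to each $r(\R_\alpha)$ proves Corollary~\ref{cor:LR}. Moreover, the operators
\[
\hat e_i=r^{-1}E_i\,r,\qquad \hat f_i=r^{-1}F_i\,r
\]
are well defined on each $\R_\alpha$, and they have all the properties stated in Theorem~\ref{thm:crystal}. For example, for the shape $(3,3,3)/(1)$, the move $122\,|\,1\,|\,1\mapsto222\,|\,1\,|\,1$ made by $F_1$ becomes, through \eqref{eq:rec},
\[
\begin{matrix}\cdot&1&1\\1&1&2\\1&2&2\end{matrix}
\quad\overset{\hat f_1}{\longmapsto}\quad
\begin{matrix}\cdot&1&2\\1&2&2\\2&2&2\end{matrix}
\]

\subsection{Identification of the operators}\label{sec:same}
It remains to see that $\hat e_i=e_i$ and $\hat f_i=f_i$. We use the notation of Section~\ref{sec:def}. The visible $i$ and the visible $i+1$ of column $j$, when they exist, lie in rows $b_j$ and $c_j$ respectively.

\begin{lemma}\label{lem:letter}
The sequences $P(T)$ and $r(T)$ have equally many unmatched closing parentheses, and equally many unmatched opening ones. If the last unmatched closing parenthesis of $P(T)$ belongs to column $A$, then that of $r(T)$ is the visible $i$ of column $A$.
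\end{lemma}

\begin{proof}
Define the \emph{excess} of a prefix as its number of closing parentheses minus its number of opening ones. A closing parenthesis is unmatched exactly when it raises the excess to a new record. So the number of unmatched closing parentheses is the maximal excess, the empty prefix included, and the last of them stands where this maximum is first attained.

Let $D(j)$ be the number of columns $\le j$ containing $i$ minus the number of columns $\le j$ containing $i+1$. This is the excess of $P(T)$ up to column $j$. If column $j$ contains $i$, let $S(j)$ be the excess of the prefix of $r(T)$ ending at its visible $i$.

Since $b$ weakly decreases, the visible $i$'s are read in the order of their columns. A visible $i+1$ in column $j'$ is read before the $i$ of column $j$ exactly when $c_{j'}>b_j$. This holds if $j'\le j$, since $c_{j'}>b_{j'}\ge b_j$. It fails if $j'>j$ and column $j$ is $i$-pure, since then $c_{j'}\le c_j=b_j$. Therefore
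\begin{equation}\label{eq:SD}
S(j)\le D(j),\quad\text{with equality if column $j$ is $i$-pure.}
\end{equation}
As $D$ rises only at $i$-pure columns, the two maximal excesses agree and, if positive, are first attained at the same column. Both sequences have total excess $w_i(T)-w_{i+1}(T)$, so the numbers of unmatched opening parentheses agree as well.
\end{proof}

\begin{lemma}\label{lem:slide}
If $P(T)$ has an unmatched closing parenthesis, then $f_iT=\hat f_iT$ and $e_if_iT=T$.
\end{lemma}

\begin{proof}
Let $A$ be the column of the last such parenthesis, and let $B\ge A$ be minimal with $a_B\ge b_{B+1}$. Each column $j$ with $A<j\le B$ contains $i$, because $a_j\le a_{j-1}<b_j$. None of them is $i$-pure, since the first one would give a later unmatched closing parenthesis. Thus
\[
a_j\le a_{j-1}<b_j<c_j\le c_{j-1}\qquad(A<j\le B),
\]
so the value $b_j$ gives a mixed column both in position $j$ and in position $j-1$. For $A\le j\le B$, delete $b_A$ from $b$ and insert $z$ in position $j$ to form
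\[
b[j,z]=(b_1,\dots,b_{A-1},\,b_{A+1},\dots,b_j,\,z,\,b_{j+1},\dots).
\]

The computation of $f_iT$ starts from $b[A,a_A]$. Since $a_j\le b_j$, the only possible descent of $b[j,a_j]$ is at $j$. For $j<B$ it is present, has type (2M), and resolves to $b[j+1,a_{j+1}]$. For $j=B$ it is absent. So $f_iT$ is given by $b[B,a_B]$. In columns $A,\dots,B$ the visible entries $i$ and $i+1$ lie in the following rows:
\[
\begin{array}{c|r|r}
 &\multicolumn{1}{c|}{i}&\multicolumn{1}{c}{i+1}\\ \hline
T& b_A,b_{A+1},\dots,b_B& c_{A+1},\dots,c_B\\
f_iT& b_{A+1},\dots,b_B& c_A,c_{A+1},\dots,c_B
\end{array}
\]
All other visible entries are unchanged, and $b_A=c_A$. So the only effect of $f_i$ on the weakly increasing words $r_k$ is to trade one $i$ for an $i+1$ in $r_{b_A}$. By Lemma~\ref{lem:letter}, $\hat f_i$ has the same effect, and Lemma~\ref{lem:shape} gives $f_iT=\hat f_iT$.

The sequence $P(f_iT)$ is $P(T)$ with its last unmatched closing parenthesis reversed. That parenthesis is now the first unmatched opening one, and it belongs to column $B$. Hence the computation of $e_if_iT$ starts from $b[B,c_B]$. For $j>A$ the only descent of $b[j,c_j]$ is at $j-1$. It has type (M1) and resolves to $b[j-1,c_{j-1}]$. The computation therefore ends at $b[A,c_A]=b$.
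\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crystal}]
By Lemma~\ref{lem:letter}, $f_i$ and $\hat f_i$ vanish on the same elements, and so do $e_i$ and $\hat e_i$. Lemma~\ref{lem:slide} then gives $f_i=\hat f_i$. If $U=\hat e_iT\ne0$, then $T=\hat f_iU=f_iU$, so $e_iT=U$ by the same lemma. Thus $e_i=\hat e_i$, and the theorem follows from Proposition~\ref{prop:closed}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} J.~Bandlow and J.~Morse, \emph{Combinatorial expansions in $K$-theoretic bases}, Electron. J. Combin. \textbf{19}(4) (2012), P39.

\bibitem{DNV} D.~Dauvergne, M.~Nica and B.~Vir\'ag, \emph{RSK in last passage percolation: a unified approach}, arXiv:2106.09836.

\bibitem{G} P.~Galashin, \emph{A Littlewood--Richardson rule for dual stable Grothendieck polynomials}, J. Combin. Theory Ser. A \textbf{151} (2017), 23--35; arXiv:1501.00051.

\bibitem{GGL} P.~Galashin, D.~Grinberg and G.~Liu, \emph{Refined dual stable Grothendieck polynomials and generalized Bender--Knuth involutions}, Electron. J. Combin. \textbf{23}(3) (2016), P3.14; arXiv:1509.03803.

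\bibitem{GKL} P.~L.~Guo, M.~Kang and J.~Liu, \emph{Hybrid Grothendieck polynomials}, arXiv:2505.19072.

\bibitem{KM} R.~Kaliszewski and J.~Morse, \emph{Colorful combinatorics and Macdonald polynomials}, arXiv:1710.00801.

\bibitem{KN} M.~Kashiwara and T.~Nakashima, \emph{Crystal graphs for representations of the $q$-analogue of classical Lie algebras}, J. Algebra \textbf{165} (1994), 295--345.

\bibitem{LP} T.~Lam and P.~Pylyavskyy, \emph{Combinatorial Hopf algebras and $K$-homology of Grassmannians}, Int. Math. Res. Not. (2007), rnm125; arXiv:0705.2189.

\bibitem{LMS} H.~Li, J.~Morse and P.~Shields, \emph{Structure constants for $K$-theory of Grassmannians, revisited}, J. Combin. Theory Ser. A \textbf{144} (2016), 306--325; arXiv:1601.04509.

\bibitem{MS} K.~Motegi and T.~Scrimshaw, \emph{Refined dual Grothendieck polynomials, integrability, and the Schur measure}, arXiv:2012.15011.

\bibitem{RS} J.~B.~Remmel and M.~Shimozono, \emph{A simple proof of the Littlewood--Richardson rule and applications}, Discrete Math. \textbf{193} (1998), 257--266.

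\bibitem{Sch} C.~Schensted, \emph{Longest increasing and decreasing subsequences}, Canad. J. Math. \textbf{13} (1961), 179--191.

\bibitem{St} J.~R.~Stembridge, \emph{A concise proof of the Littlewood--Richardson rule}, Electron. J. Combin. \textbf{9} (2002), N5.

\bibitem{Y1} D.~Yeliussizov, \emph{Enumeration of plane partitions by descents}, arXiv:1911.03259.

\bibitem{Y2} D.~Yeliussizov, \emph{Dual Grothendieck polynomials via last-passage percolation}, arXiv:2002.10086.

\end{thebibliography}

\end{document}
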